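\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Ex}{Example}
\newtheorem*{genhyp}{General hypotheses}
\newtheorem*{reghyp}{Regularity hypotheses with exponent $p$}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mini}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\Hd}{\mathscr H}
\newcommand{\Lb}{\mathscr L^1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\res}{\mathop{\llcorner}}
\newcommand{\bd}{\,\partial}
\newcommand{\wD}{\,\mathbf D}
\newcommand{\eps}{\varepsilon}
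\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}

\title{Connectedness and indecomposability of varifolds\\
in the optimal range of mean curvature exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menne and Scharrer proved that a rectifiable varifold with connected support and
locally finite decompositions is indecomposable with respect to continuous
generalised weakly differentiable functions. We remove rectifiability and weaken
local finiteness. For $m$ dimensional varifolds with density at least one and
$p$-th power summable mean curvature, we then pass from $p=m$ to the range
$m-1\le p\le m$. There, indecomposability with respect to smooth, Lipschitzian,
and $m-p$ H\"older continuous functions coincide and are characterised by
connectedness together with a density condition. Both the range and the H\"older
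exponent are optimal. Dirichlet boundaries may be of class $1$ or Lipschitzian
with small constant, but not merely Lipschitzian. Finally, the supports of these
indecomposable varifolds are locally connected by paths of finite length.
\end{abstract}

\paragraph{MSC-classes 2020} 49Q15 (Primary); 46E35, 49Q05, 53A07, 54D05 (Secondary).

\tableofcontents

\section{Introduction}

The following assumptions are in force in the entire paper.

\begin{genhyp}
Let $1\le m\le n$ be integers, let $U\subset\R^n$ be open, and let $V$ be an $m$
dimensional varifold in $U$ such that $\|\delta V\|$ is a Radon measure.
\end{genhyp}

We recall the notions and criteria of Menne and Scharrer \cite{II}, and then state
four theorems and three examples showing their sharpness.

\subsection*{Indecomposability with respect to a family of functions}

For a Borel set $E$, let $V_E=V\res E\times\mathbf G(n,m)$ and
$V\bd E=(\delta V)\res E-\delta V_E$. We call $E$ a \emph{piece} if $V\bd E=0$.
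A \emph{partition} of $V$ is the family of the varifolds $V_E$ corresponding to
countably many disjoint pieces of positive weight which cover $\|V\|$ almost all
of $U$. The varifold is \emph{indecomposable} if every piece, or its complement,
has weight zero. A \emph{decomposition} is a partition into indecomposable
varifolds, called \emph{components}. The generalised weakly differentiable real
valued functions form the class $\mathbf T(V)$, see \cite{Men16,MS18}.

\begin{Def}[{see \cite[7.1]{II}}]
The set $C(f)$ of \emph{cut values} of a function $f$ consists of all $y\in\R$
such that $E=\{x:f(x)>y\}$ satisfies
\[
 V\bd E=0,\qquad \|V\|(E)>0,\qquad \|V\|(U\setminus E)>0 .
\]
For $\Psi\subset\mathbf T(V)$, one calls $V$ \emph{indecomposable of type $\Psi$}
if $\Lb(C(f))=0$ for every $f\in\Psi$.
\end{Def}

The following families will occur.
\begin{center}
\begin{tabular}{rl}
$\Gamma=\Gamma_0$ & continuous members of $\mathbf T(V)$ with domain $\spt\|V\|$,\\
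$\Gamma_\alpha$ & members of $\Gamma$ that are locally $\alpha$ H\"older continuous, $0<\alpha\le1$,\\
$\Lambda$ & locally Lipschitzian functions on $U$,\\
$\mathscr E$, $\mathscr D$ & smooth functions on $U$, and those with compact support.
\end{tabular}
\end{center}
Indecomposability of each listed type implies that of the later ones, and type
$\mathscr E$ implies that $\spt\|V\|$ is connected \cite[7.7]{II}.

The central criterion of \cite{II} goes in the opposite direction: \emph{if $V$ is
rectifiable, $\spt\|V\|$ is connected, and all decompositions of $V$ are locally
finite, then $V$ is indecomposable of type $\Gamma$} \cite[10.16]{II}. Local
finiteness is established there for density at least one, $m$-th power summable
mean curvature, and Dirichlet or Neumann boundaries of class $2$
\cite[9.2, 9.24]{II}. Whether the types $\Gamma$, $\Lambda$, and $\mathscr E$ ever
differ is left undecided in the introduction of that paper.

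\subsection*{A criterion for general varifolds}

We measure the failure of local finiteness of a partition $\Pi$ by its
\emph{residual set}
\[
 Z(\Pi)=\spt\|V\|\setminus\bigcup\{\spt\|W\|:W\in\Pi\}.
\]

\begin{Thm}[see \ref{thm:general}]\label{T1}
Suppose $\spt\|V\|$ is connected.

Then, the following three statements hold.
\begin{enumerate}
\item If $Z(\Pi)$ is countable for every partition $\Pi$, then $V$ is
indecomposable of type $\Gamma$.
\item If $0<\alpha\le1$ and $\Hd^\alpha(Z(\Pi))=0$ for every partition $\Pi$, then
$V$ is indecomposable of type $\Gamma_\alpha$.
\item If $\Hd^1(Z(\Xi))=0$ for some decomposition $\Xi$, then $V$ is
indecomposable of type $\Lambda$.
\end{enumerate}
\end{Thm}

Rectifiability is not assumed. Under the hypotheses of \cite[10.16]{II}, all
residual sets are empty \cite[10.15]{II}, so (1) contains that theorem.

\subsection*{The optimal range of exponents}

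\begin{reghyp}
Suppose $m\ge2$, $1\le p\le m$, and $\Theta^m(\|V\|,x)\ge1$ for $\|V\|$ almost all
$x$. If $p>1$, suppose moreover that there are a relatively closed subset $B$ of
$U$ and $0\le h\in\mathbf L_p^{\mathrm{loc}}(\|V\|)$ such that the inequality
\[
 |\delta V(\theta)|\le\textstyle\int h|\theta|\ud\|V\|
\]
holds in one of the following two senses.
\begin{enumerate}
\item[(D)] It holds for $\theta\in\mathscr D(U\setminus B,\R^n)$. Near each of its
points, $B$ is contained in the graph, over some $m-1$ dimensional plane, of a map
with Lipschitz constant less than $2(m-1)^{-1/2}$.
\item[(N)] It holds for all compactly supported $\theta:U\to\R^n$ of class $1$
which are tangent to $B$ along $B$. Here, $B$ is the boundary of a relatively
closed $n$ dimensional submanifold-with-boundary of class $2$ containing
$\spt\|V\|$.
\end{enumerate}
\end{reghyp}

Condition (D) admits $B=\varnothing$ and every properly embedded $m-1$ dimensional
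submanifold of class $1$. We abbreviate
\[
 s=m-p,\qquad N=\spt\|V\|\cap\{x:\Theta^m(\|V\|,x)=0\}.
\]
Our main result is the following characterisation.

\begin{Thm}[see \ref{cor:main}]\label{T2}
Suppose the regularity hypotheses hold with $m-1\le p\le m$.

Then, the following five conditions are equivalent.
\begin{enumerate}
\item $V$ is indecomposable of type $\mathscr E$.
\item $V$ is indecomposable of type $\Lambda$.
\item $V$ is indecomposable of type $\Gamma_{m-p}$.
\item $\spt\|V\|$ is connected and $\Hd^1(N)=0$.
\item $\spt\|V\|$ is connected and $\Hd^1(Z(\Xi))=0$ for some decomposition $\Xi$.
\end{enumerate}
They imply $\Hd^{m-p}(N\cup Z(\Pi))=0$ for every partition $\Pi$.
\end{Thm}

For $m=2$ we may take $p=1$. Thus, the types $\mathscr E$ and $\Lambda$ agree for
\emph{all} two-dimensional varifolds with density at least one that satisfy the
general hypotheses. At the other endpoint, the conditions on $N$ and $Z(\Xi)$ are
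automatic.

\begin{Thm}[see \ref{thm:critical} and \ref{cor:main}]\label{T3}
Suppose the regularity hypotheses hold with $p=m$.

Then, $N=\varnothing$ and every partition of $V$ is locally finite. In particular,
$V$ is indecomposable of type $\Gamma$ if and only if $\spt\|V\|$ is connected.
\end{Thm}

In case (N), this is due to \cite{II}. In case (D), it lowers the regularity
required of $B$ in \cite[9.2, 10.20]{II} from class $2$ to class $1$ and below.

\subsection*{Geodesic distance}

\begin{Thm}[see \ref{thm:geodesic}]\label{T4}
Suppose the regularity hypotheses hold with $m-1\le p\le m$ and $V$ is
indecomposable of type $\mathscr D$.

Then, the geodesic distance on $\spt\|V\|$ induces the Euclidean topology. In
particular, $\spt\|V\|$ is locally connected by paths of finite length.
\end{Thm}

For $p=m$ and $B=\varnothing$, this goes back to Menne \cite{Men16,Men16b}. The
case $p=m-1$ answers affirmatively the first two items of Question~2 in
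\cite{III}.

\subsection*{Sharpness}

All three examples are integral varifolds in $\R^{m+1}$. The first two have no
boundary, and they show that $\Gamma$, $\Lambda$, and $\mathscr E$ yield three
different notions.

\begin{Ex}[see \ref{ex:spheres}]
If $m-1\le p<m$ and $0\le\alpha<m-p$, then the regularity hypotheses and type
$\Lambda$ do not imply type $\Gamma_\alpha$. For no $p<m$ do the regularity
hypotheses and connectedness imply type $\mathscr E$.
\end{Ex}

\begin{Ex}[see \ref{ex:comb}]
If $m\ge3$ and $k\ge0$, then some varifold satisfies the regularity hypotheses for
all $p<m-1$, and is indecomposable with respect to functions of class $k+1$, but
not with respect to locally Lipschitzian functions of class $k$. Its support is
not locally connected.
\end{Ex}

\begin{Ex}[see \ref{ex:spiral}]
For $m\ge2$, some varifold has connected support, is stationary off an $m-1$
dimensional Lipschitzian graph, and is not indecomposable of type $\mathscr E$.
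\end{Ex}

\subsection*{Methods and earlier work}

The exponent $m-1$ is that of Topping's diameter bound \cite{Top08}, which Menne
and Scharrer extended to varifolds in \cite{III}. The differential inequality in
\ref{lem:ode} follows \cite[8.3]{All72} and \cite[2.5]{Men09}. Its combination
with a covering of the range of a function in \ref{lem:growth} is a variant of the
Sobolev-Poincar\'e inequality of \cite{III}. That paper also derives
$\Theta^m_\ast\ge1$ at $\Hd^{m-p}$ almost all points of the support from type
$\mathscr D$, when $\delta V$ is absolutely continuous, and it has a version with
boundary. Hence, the implication from (1) to (4) in Theorem~\ref{T2} is
essentially known in the absence of boundary. What is new is the converse, the
gain from $\mathscr E$ to $\Gamma_{m-p}$, and the class of boundaries.

Allard \cite{All75} and Bourni \cite{Bou16} bound $\delta V$ on Dirichlet
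boundaries of class $C^{1,1}$ and $C^{1,\alpha}$, respectively. We do not estimate
$\delta V$ on $B$ at all. Instead, \ref{thm:iso} provides an isoperimetric
inequality in which no boundary term appears. In the Neumann case, we use the
estimates of \cite{II}, which localise those of De Masi \cite{DM21}. Examples
built from small spheres are modelled on \cite[14.1]{Men16}. That an arc may bound
a soap film is known from \cite{DW98}.

\subsection*{Possible lines of further study}

We do not determine the largest Lipschitz constant admissible in (D). Nor do we
study the Sobolev regularity of the geodesic distance, which is the subject of the
third item of Question~2 in \cite{III}.

\section{Notation}

\paragraph{Basic sources} Our terminology is that of \cite{Fed69}, \cite{All72},
and \cite{II}. Closed balls are denoted by $\B(a,r)$, the volume of the unit ball
in $\R^m$ by $\boldsymbol\alpha(m)$, and the generalised weak derivative of
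$f\in\mathbf T(V)$ by $V\wD f$. A family of varifolds in $U$ is \emph{locally
finite} if each compact subset of $U$ meets only finitely many of their supports.

\paragraph{Amendments} We write $\{f>y\}$ for $\{x:f(x)>y\}$, and
$t_+=\sup\{t,0\}$. For rectifiable $W$, the tangential gradient and divergence of
Lipschitzian maps are denoted by $\nabla^W$ and $\Div_W$. A \emph{gap} of a
compact set $K\subset\R$ is a bounded connected component of $\R\setminus K$.

\section{Preliminaries}

The results we quote are stated in \ref{pre:pieces}--\ref{pre:density}. Cut values
and components are related in \ref{lem:component}.

\begin{mini}\label{pre:pieces}
For fixed $\theta$, the number $V\bd E(\theta)$ is countably additive in $E$.
Hence, complements, proper differences, and countable disjoint unions of pieces
are pieces. For a piece $E$, we have $\|\delta V_E\|=\|\delta V\|\res E$
\cite[5.1]{II}. In particular, $\|V\|(E)=0$ implies $\|\delta V\|(E)=0$. Thus, our
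definition of partition agrees with that of \cite[5.5, 5.8]{II}, and the Borel set
$Z(\Pi)$ satisfies
\[
 (\|V\|+\|\delta V\|)(Z(\Pi))=0 .
\]
Rectifiable varifolds admit decompositions \cite[6.12]{Men16}. The regularity
hypotheses imply rectifiability \cite[5.5]{All72}.
\end{mini}

\begin{mini}\label{pre:coarea}
We have $\Lambda\subset\mathbf T(V)$. For $f\in\Lambda$, the derivative $V\wD f$
is the weak limit of the derivatives of the mollifications of $f$
\cite[4.5, 4.6]{MS18}. It follows that $V_E\wD f=V\wD f$ almost everywhere on each
piece $E$. If $V$ is rectifiable, then $V\wD f$ corresponds to $\nabla^Vf$. For
$f\in\mathbf T(V)$ and Borel sets $Y$, there holds the coarea formula
\[
 \textstyle\int_{f^{-1}[Y]}|V\wD f|\ud\|V\|=\int_Y\|V\bd\{f>y\}\|(U)\ud\Lb y ,
\]
see \cite[8.5, 8.30]{Men16} and \cite[4.11]{MS18}. If all superlevel sets of a
real valued Borel function $f$ are pieces, then $f\in\mathbf T(V)$ and
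$V\wD f=0$ \cite[4.2, 4.5]{II}.
\end{mini}

\begin{mini}\label{pre:sobolev}
Suppose $m\ge2$, $W$ is an $m$ dimensional varifold in an open set
$G\subset\R^n$, $\|\delta W\|$ is a Radon measure, and $\Theta^m(\|W\|,\cdot)\ge1$
almost everywhere. The Sobolev inequality (see \cite[7.1]{All72}, \cite{MiS73},
and \cite[10.1]{Men16}) and H\"older's inequality yield a number $\gamma_0$,
determined by $n$, such that
\[
 \textstyle\int\zeta\ud\|W\|\le\gamma_0\,\|W\|(\{\zeta>0\})^{1/m}
 \big(\int\zeta\ud\|\delta W\|+\int|\nabla^W\zeta|\ud\|W\|\big)
\]
for all Lipschitzian $\zeta\ge0$ with compact support in $G$.
\end{mini}

\begin{mini}\label{pre:neumann}
In case (N), each point of $B$ has an open neighbourhood $G$ and a number
$\lambda<\infty$ such that
\[
 \textstyle\int_E\zeta\ud\|\delta V\|\le
 \int_E\big((2h+\lambda)\zeta+|\nabla^V\zeta|\big)\ud\|V\|
\]
for all pieces $E$ and Lipschitzian $\zeta\ge0$ with compact support in $G$. This
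is \cite[9.11\,(2), 9.13]{II} applied to $V_E$. The number $\lambda$ arises from a
bound on the Hessian of the signed distance to $B$.
\end{mini}

\begin{mini}\label{pre:density}
Suppose $\nu$ is a Radon measure over $U$ and $s>0$. Then,
$\Theta^{\ast s}(\nu,x)<\infty$ for $\Hd^s$ almost all $x$. If $A$ is a Borel set
with $\nu(A)=0$, then $\Theta^s(\nu,x)=0$ for $\Hd^s$ almost all $x\in A$. See
\cite[2.10.19]{Fed69}.
\end{mini}

\begin{lemma}\label{lem:component}
Suppose $f\in\Lambda$ and $W$ is a component of $V$.

Then, $\Lb(C(f)\cap f[\spt\|W\|])=0$.
\end{lemma}

\begin{proof}
The set $C(f)$ is a Borel set, because $V\bd\{f>y\}(\theta)$ is right-continuous
in $y$ for each $\theta$. By \ref{pre:coarea}, $W\wD f=V\wD f=0$ at $\|W\|$ almost
all points of $f^{-1}[C(f)]$. According to \cite[7.11\,(3)]{II}, if $W$ is
indecomposable and $W\wD f$ vanishes almost everywhere on $f^{-1}[Y]$, then
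$\Lb(Y\cap\spt f_\#\|W\|)=0$. It remains to note that
$f[\spt\|W\|]\subset\spt f_\#\|W\|$ by continuity.
\end{proof}

\section{Criteria for indecomposability of general varifolds}

Theorem~\ref{T1} is proven in \ref{thm:general}. Its key is \ref{lem:cuts}, which
replaces the partitions along a function used in \cite{II}; those need not exist
for nonrectifiable varifolds.

\begin{lemma}\label{lem:cuts}
Suppose $Z(\Pi)$ is totally disconnected for every partition $\Pi$, and
$f:\spt\|V\|\to\R$ is continuous. Let $Y$ be the set of $y\in C(f)$ which are
accumulation points of $C(f)$ from both sides and satisfy $\|V\|(\{f=y\})=0$.

Then, $Y$ is a Borel set and $C(f)\setminus Y$ is countable. For each compact
$K\subset Y$, there is a partition $\Pi$ such that
$(K\cap\im f)\setminus f[Z(\Pi)]$ is countable.
\end{lemma}

\begin{proof}
A subset of $\R$ has only countably many points isolated on one side, and only
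countably many level sets of $f$ have positive weight. Since $C(f)$ is a Borel
set, the first assertion follows. Whenever $a<b$ belong to
$C(f)\cup\{\pm\infty\}$, the set $E(a,b)=\{a<f\le b\}$ is a piece.

Firstly, \emph{$F=\{f=y\}$ is totally disconnected for $y\in Y$.} Indeed, choose
strictly monotone sequences of cut values $a_i\uparrow y$ and $b_i\downarrow y$,
and let $a_0=-\infty$ and $b_0=\infty$. The pieces $E(a_i,a_{i+1})$ and
$E(b_{i+1},b_i)$ cover almost all of $U$. The residual set of the resulting
partition contains $F$.

Secondly, \emph{$\|V\|(f^{-1}[K])=0$ for compact $K\subset Y$.} Fix a compact set
$Q\subset U$, a compact neighbourhood $Q'$ of $Q$ in $U$, and $\eps>0$. Let
$y\in K$. The space $F=\{f=y\}$ is locally compact and totally disconnected, so
it has a base of compact open sets. Hence, $F\cap Q$ is covered by finitely many
disjoint, nonempty, compact, relatively open subsets $F_j$ of $F$ which have
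diameter less than $\eps$ and lie in the interior of $Q'$. Pick $x_j\in F_j$.
There is $\theta\in\mathscr D(U,\R^n)$ with
\[
 |\theta|\le\eps,\qquad\spt\theta\subset Q',\qquad
 F\cap\spt\theta=\textstyle\bigcup_jF_j ,
\]
and $\theta(x)=x-x_j$ on an open neighbourhood $O_j$ of $F_j$. Let
$O=\bigcup_jO_j$. The compact set $\spt\|V\|\cap(Q\cup\spt\theta)\setminus O$ does
not meet $F$. Thus, if the cut values $a<y<b$ are close enough to $y$, then
$E=E(a,b)$ meets $Q\cup\spt\theta$ only inside $O$, and
\[
 m\|V\|(E\cap Q)\le m\|V\|(E\cap O)=\delta V_E(\theta)\le\eps\|\delta V\|(E\cap Q').
\]
Cover $K$ by a minimal finite family of such open intervals $(a,b)$. By
minimality, no point lies in more than two of the corresponding sets $E(a,b)$.
Summing, we obtain $\|V\|(Q\cap f^{-1}[K])\le2\eps\|\delta V\|(Q')$. As $\eps$ and
$Q$ are arbitrary, the claim follows.

Finally, the pieces $E(a,b)$ corresponding to the connected components $(a,b)$ of
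$\R\setminus K$ now cover almost all of $U$, and so yield a partition $\Pi$. The
support of the member associated with $(a,b)$ is mapped into the closure of
$(a,b)$. Therefore, every point of $K\cap\im f$ other than the countably many
endpoints $a$, $b$ belongs to $f[Z(\Pi)]$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose $f$ is a continuous real valued function on $\spt\|V\|$ and
$C=C(f)\cap\im f$.

Then, the following four statements hold.
\begin{enumerate}
\item If $Z(\Pi)$ is countable for every partition $\Pi$, then $C$ is countable.
\item If $0<\alpha\le1$, $f$ is locally $\alpha$ H\"older continuous, and
$\Hd^\alpha(Z(\Pi))=0$ for every partition $\Pi$, then $\Lb(C)=0$.
\item If $f$ is the restriction of a member of $\Lambda$ and $\Hd^1(Z(\Xi))=0$ for
some decomposition $\Xi$, then $\Lb(C)=0$.
\item If $\spt\|V\|$ is connected, then $C=C(f)$.
\end{enumerate}
\end{theorem}

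\begin{proof}
In (1) and (2), the residual sets have $\Hd^1$ measure zero and are therefore
totally disconnected. Take $Y$ as in \ref{lem:cuts}. Since $f[Z(\Pi)]$ is
countable in case (1) and $\Lb$ null in case (2), every compact subset of the
Borel set $Y\cap\im f$ has the same property. This passes to $Y\cap\im f$ by the
perfect set theorem and by inner regularity, respectively.

In (3), $C$ is covered by the null set $f[Z(\Xi)]$ and the countably many null
sets furnished by \ref{lem:component}. Statement (4) is the intermediate value
theorem.
\end{proof}

\section{Isoperimetric inequalities near the boundary}

The Dirichlet case is treated in \ref{thm:iso}. All cases are merged in
\ref{cor:iso}, and \ref{lem:ode} deduces a lower bound on the weight.

\begin{theorem}\label{thm:iso}
Suppose $m\ge2$, $M$ is the graph of a map $u:\R^{m-1}\to\R^{n-m+1}$ with
\[
 \kappa=1-(m-1)(\Lip u)^2/4>0,
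\]
$G\subset\R^n$ is open, $W$ is a rectifiable $m$ dimensional varifold in $G$ with
density at least one almost everywhere, and $\psi$ is a Radon measure over $G$
such that $|\delta W(\theta)|\le\int|\theta|\ud\psi$ for
$\theta\in\mathscr D(G\setminus M,\R^n)$.

Then, for all Lipschitzian $\zeta\ge0$ with compact support in $G$,
\[
 \textstyle\int\zeta\ud\|W\|\le350\kappa^{-2}\gamma_0\,\|W\|(\{\zeta>0\})^{1/m}
 \big(\int\zeta\ud\psi+\int|\nabla^W\zeta|\ud\|W\|\big).
\]
\end{theorem}

\begin{proof}
Let $P$ and $Q$ be the orthogonal projections onto the two factors of
$\R^n=\R^{m-1}\times\R^{n-m+1}$, regarded as subspaces, and let $w=Q-u\circ P$.
Then $M=\{w=0\}$, $\Lip w\le3$, and $\|W\|(M)=0$.

At $\|W\|$ almost every point, $u\circ P$ has a tangential derivative $A$ on the
tangent plane $S$, and $|Av|\le(\Lip u)|Pv|$ for $v\in S$. Since $\dim S>m-1$,
there is an orthonormal basis $e_1,\dots,e_m$ of $S$ with $Pe_m=0$. Hence,
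\[
 \Div_Ww=\sum_{i=1}^m\big(|Qe_i|^2-Qe_i\cdot Ae_i\big)
 \ge1+\sum_{i=1}^{m-1}\big(|Qe_i|^2-(\Lip u)|Qe_i|\big)\ge\kappa .
\]

Let $a=\|W\|(\{\zeta>0\})^{1/m}$, assume $a>0$, and put
$r=84\gamma_0a/\kappa$,
\[
 \textstyle I=\int\zeta\ud\|W\|,\quad J=\int_{\{|w|>r\}}\zeta\ud\|W\|,\quad
 D=\int\zeta\ud\psi+\int|\nabla^W\zeta|\ud\|W\| .
\]
For $0<2\eps<r$, let $\eta$ equal $1$ on $[2\eps,r]$, vanish off $[\eps,2r]$, and
be affine on the two remaining intervals; then $t|\eta'(t)|\le2$. The field
$\theta=\zeta\,\eta(|w|)\,w$ is Lipschitzian with compact support in
$G\setminus M$. By mollification, it is admissible in the bound on $\delta W$.
Since $|\theta|\le2r\zeta$, the product rule gives
\[
 \textstyle\kappa\int\zeta\,\eta(|w|)\ud\|W\|
 \le2rD+6\int_{\{\eps<|w|<2\eps\}}\zeta\ud\|W\|+6J .
\]
Letting $\eps\to0$, we obtain $\kappa I\le2rD+7J$.

The function $\chi=\inf\{1,(2|w|/r-1)_+\}$ has Lipschitz constant at most $6/r$.
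Applying \ref{pre:sobolev} in $G\setminus M$ to $\zeta\chi$ yields
$J\le\gamma_0a(D+6I/r)$. Consequently,
\[
 \kappa I\le(168\kappa^{-1}+7)\gamma_0aD+\kappa I/2 ,
\]
and the conclusion follows as $\kappa\le1$.
\end{proof}

\begin{mini}\label{setting}
From here to the end of Section~\ref{sec:geodesic}, the regularity hypotheses
with exponent $p$ are assumed. We define a Radon measure over $U$ by
\[
 \nu=\|\delta V\|\ \text{ if }p=1,\qquad\nu=(1+h)^p\|V\|\ \text{ if }p>1 .
\]
It is absolutely continuous with respect to $\|V\|+\|\delta V\|$.
\end{mini}

\begin{corollary}\label{cor:iso}
Each point of $U$ has an open neighbourhood $G\subset U$ and a number
$0<\gamma<\infty$ such that
\[
 \textstyle\int_E\zeta\ud\|V\|\le\gamma\,\|V\|(A)^{1/m}
 \big(\nu(A)^{1/p}\|V\|(A)^{1-1/p}+\int_E|\nabla^V\zeta|\ud\|V\|\big)
\]
whenever $E$ is a piece, $\zeta:U\to[0,1]$ is Lipschitzian with compact support
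in $G$, and $A=E\cap\{\zeta>0\}$.
\end{corollary}

\begin{proof}
Recall that $\|\delta V_E\|=\|\delta V\|\res E$. If $p=1$, apply
\ref{pre:sobolev} to $V_E$. If $p>1$, apply to $V_E$ either \ref{pre:sobolev} (at
points off $B$), or \ref{pre:sobolev} and \ref{pre:neumann} (on $B$ in case (N)),
or \ref{thm:iso} (on $B$ in case (D)). Then use H\"older's inequality
$\int_A(1+h)\ud\|V\|\le\nu(A)^{1/p}\|V\|(A)^{1-1/p}$.
\end{proof}

\begin{lemma}\label{lem:ode}
Suppose $G$ and $\gamma$ are as in \ref{cor:iso}, $0<c\le(2m\gamma)^{-1}$,
$\eps=(2\gamma)^{-p}c^s$, $E$ is a piece, $\rho\ge0$ is Lipschitzian with
$|\nabla^V\rho|\le1$, $R>0$, $\spt\|V\|\cap\{\rho\le R\}$ is a compact subset of
$G$, and $g(t)=\|V\|(E\cap\{\rho\le t\})$. Suppose
\[
 \limsup_{t\to0+}t^{-m}g(t)>c^m,\qquad
 \nu(\{\rho\le t\})\le\eps t^s\quad\text{for }0<t\le R .
\]

Then, $g(R)>(cR)^m$.
\end{lemma}

\begin{proof}
For $0<t<t+\tau<R$, the function $\inf\{1,(t+\tau-\rho)_+/\tau\}$ agrees on
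$\spt\|V\|$ with a function $\zeta$ admissible in \ref{cor:iso}. Letting
$\tau\to0$, we find
\[
 g(t)\le\gamma g(t)^{1/m}\big((\eps t^s)^{1/p}g(t)^{1-1/p}+g'(t)\big)
\]
for almost all $0<t<R$. If $g(t)\ge(ct)^m$, then
\[
 (\eps t^s)^{1/p}=(2\gamma)^{-1}(ct)^{s/p}\le(2\gamma)^{-1}g(t)^{1/p-1/m}.
\]
For almost all such $t$, we infer $g(t)^{1-1/m}\le2\gamma g'(t)$, hence
$(g^{1/m})'(t)\ge c$.

Choose $0<t_0<R$ with $g(t_0)>(ct_0)^m$. Let $t_1$ be the supremum of all $t\le R$
such that $g(\tau)\ge(c\tau)^m$ for $t_0\le\tau\le t$. As $g$ is nondecreasing,
\[
 g(t_1)^{1/m}\ge g(t_0)^{1/m}+c(t_1-t_0)>ct_1 .
\]
By monotonicity again, this strict inequality forces $t_1=R$.
\end{proof}

\section{The size of the residual sets}

We treat $p=m$ in \ref{thm:critical} and $m-1\le p<m$ in \ref{thm:subcritical}.
Theorems~\ref{T2} and \ref{T3} then follow in \ref{cor:main}.

\begin{theorem}\label{thm:critical}
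Suppose $p=m$.

Then, every partition of $V$ is locally finite and $N=\varnothing$.
\end{theorem}

\begin{proof}
Let $a\in U$, and take $G$, $\gamma$, $c$, and $\eps$ as in \ref{lem:ode} with
$a\in G$ and $c^m<\boldsymbol\alpha(m)$. As $\nu$ has no atoms, all small $R$
satisfy $\B(a,2R)\subset G$ and $\nu\,\B(a,2R)\le\eps$. If a piece $E$ has
positive weight in $\B(a,R)$, there is $x\in\B(a,R)$ with
$\Theta^m(\|V\|\res E,x)\ge1$. Applying \ref{lem:ode} with $\rho=|\cdot-x|$ gives
\[
 \|V\|(E\cap\B(a,2R))>(cR)^m .
\]
Thus, only finitely many members of a partition have positive weight in
$\B(a,R)$. Taking $E=U$ shows $a\notin N$.
\end{proof}

\begin{remark}
In case (D), this proof uses $\delta V$ only on $U\setminus B$. It therefore shows
the following, even if $\|\delta V\|$ is not locally finite near $B$: for each
partition of the restriction of $V$ to $U\setminus B$, only finitely many members
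have support meeting a given compact subset of $U$.
\end{remark}

\begin{lemma}\label{lem:growth}
Suppose $m-1\le p\le m$, and $G$, $c$, and $\eps$ are as in \ref{lem:ode}. Suppose
$\rho\ge0$ is Lipschitzian with $|\nabla^V\rho|\le1$, $r>0$,
$A=\spt\|V\|\cap\{\rho\le3r\}$ is a compact subset of $G$, and
$V\bd\{\rho>y\}\ne0$ for almost all $0<y<2r$.

Then, $\|V\|(A)>(cr)^m$ or $\nu(A)\ge\eps(r/5)^s$.
\end{lemma}

\begin{proof}
Assume $\|V\|(A)\le(cr)^m$ and let $\mu=\rho_\#(\|V\|\res A)$. For $\mu$ almost
all $y$, we have $\liminf_{t\to0+}t^{-1}\mu[y-t,y+t]>0$. Since $m\ge2$, the Borel
set
\[
 Y=\{y:0<y<2r,\ t^{-m}\mu[y-t,y+t]\to\infty\text{ as }t\to0+\}
\]
contains $\mu$ almost all of $(0,2r)$. The coarea formula \ref{pre:coarea} and
the hypothesis on $V\bd\{\rho>y\}$ then give $\Lb(Y)=2r$.

For $y\in Y$, the conclusion of \ref{lem:ode} fails when $E$, $\rho$, and $R$ are
replaced by $U$, $|\rho-y|$, and $r$. Hence, some $0<t\le r$ satisfies
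$\nu(\{|\rho-y|\le t\})>\eps t^s$. By Vitali's lemma, there are disjoint such
intervals $[y_j-t_j,y_j+t_j]$ whose fivefold enlargements cover $Y$. Thus,
$\sum_jt_j\ge r/5$. Because $0\le s\le1$, we conclude
\[
 \textstyle(r/5)^s\le\sum_jt_j^s\le\eps^{-1}\nu(A).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:subcritical}
Suppose $m-1\le p<m$.

Then, the following two statements hold.
\begin{enumerate}
\item $\Hd^s(Z(\Pi)\setminus N)=0$ for every partition $\Pi$.
\item If $V$ is indecomposable of type $\mathscr D$, then $\Hd^s(N)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we may assume that $\Pi$ is given by an infinite sequence of disjoint
pieces $E_i$. Since $\nu(Z(\Pi))=0$, by \ref{pre:density} it suffices to show that
no $x\in Z(\Pi)\setminus N$ satisfies $\Theta^s(\nu,x)=0$. Given such $x$, take
$G$, $c$, and $\eps$ as in \ref{lem:ode} with $x\in G$ and
$c^m<\boldsymbol\alpha(m)\Theta^{\ast m}(\|V\|,x)$. Then choose $R$ with
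$\B(x,R)\subset G$ and $\nu\,\B(x,t)\le\eps t^s$ for $0<t\le R$. For each $k$, the
piece $F_k=\bigcup_{i>k}E_i$ contains almost all of a neighbourhood of $x$,
because $x\in Z(\Pi)$. Hence, \ref{lem:ode} yields
\[
 \|V\|(F_k\cap\B(x,R))>(cR)^m\quad\text{for all }k .
\]
This is absurd, as the sets $F_k$ decrease to the empty set.

For (2), let $x\in N$ and $\rho=|\cdot-x|$. By \cite[7.4]{II}, type $\mathscr D$
implies type $\{(3r-\rho)_+\}$ whenever $\B(x,3r)\subset U$. For small $r$, we
have $\|V\|(U\setminus\B(x,3r))>0$. Moreover, only countably many spheres about
$x$ are charged by $\|V\|+\|\delta V\|$. Thus, $V\bd\{\rho>y\}\ne0$ for almost all
$0<y<2r$. Since $x\in N$, the first alternative of \ref{lem:growth} fails for
small $r$. Therefore,
\begin{equation}\label{eq:lower}
 \Theta^s_\ast(\nu,x)>0\quad\text{for all }x\in N .
\end{equation}
If $p>1$, then $\nu(N)=0$, and \ref{pre:density} gives $\Hd^s(N)=0$.

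If $p=1$, then $m=2$, $s=1$, and $\delta V=\eta\,\nu$ for a unit vector field
$\eta$. Let $N'$ be the set of $x\in N$ with $\Theta^{\ast1}(\nu,x)<\infty$.
Suppose $x\in N'$ is a $\nu$ Lebesgue point of $\eta$. Choose a smooth function
$0\le\phi\le1$ supported in $\B(x,2r)$ with $\phi=1$ on $\B(x,r)$ and
$|\mathrm D\phi|\le2/r$. Testing $\delta V$ with $\phi\,\eta(x)$ gives
\[
 \textstyle\nu\,\B(x,r)\le2r^{-1}\|V\|\,\B(x,2r)
 +\int_{\B(x,2r)}|\eta-\eta(x)|\ud\nu=o(r),
\]
contrary to \eqref{eq:lower}. Hence, $\nu(N')=0$. By \ref{pre:density} and
\eqref{eq:lower}, both $N'$ and $N\setminus N'$ are $\Hd^1$ null.
\end{proof}

\begin{corollary}\label{cor:main}
Theorems~\ref{T2} and \ref{T3} hold.
\end{corollary}

\begin{proof}
We use the numbering of Theorem~\ref{T2}. Clearly, (3) implies (2), and (2)
implies (1). Assume (1). Then, $\spt\|V\|$ is connected by \cite[7.7]{II}, and
$\Hd^s(N\cup Z(\Pi))=0$ for every partition $\Pi$ by \ref{thm:critical} and
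\ref{thm:subcritical}. This gives (4), and it gives (3) by \ref{thm:general}.
Next, (4) implies (5) by \ref{thm:critical}, \ref{thm:subcritical}\,(1), and the
existence of a decomposition. Finally, (5) implies (2) by \ref{thm:general}\,(3).
Theorem~\ref{T3} follows from \ref{thm:critical} and the equivalence of (3) and
(4).
\end{proof}

\section{Geodesic distance}\label{sec:geodesic}

We prove Theorem~\ref{T4}. As in \cite{Men16}, the geodesic distance is
approximated by lengths of chains.

\begin{theorem}\label{thm:geodesic}
Suppose $m-1\le p\le m$, $V$ is indecomposable of type $\mathscr D$,
$X=\spt\|V\|$, and $\sigma(x,z)$ is the infimum of the lengths of the paths in $X$
from $x$ to $z$.

Then, $\sigma(a,x)\to0$ as $X\ni x\to a$, whenever $a\in X$.
\end{theorem}

\begin{proof}
For $\tau>0$, let $\sigma_\tau(x,z)$ be the infimum of the sums
$\sum_j|z_j-z_{j-1}|$ over all finite chains in $X$ from $x$ to $z$ with steps at
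most $\tau$. It satisfies the triangle inequality, is at least $|x-z|$, and does
not decrease when $\tau$ decreases. Take $G$, $c$, and $\eps$ as in \ref{lem:ode}
with $a\in G$.

If the assertion failed, there would be $r>0$ and $x_i\to a$ in $X\cap\B(a,r)$
with $\B(a,8r)\subset G$ and $\sigma(x_i,a)>6r$. For each $i$, there is
$\tau_i>0$ such that
\[
 \sigma_{\tau_i}(x_i,z)>6r\quad\text{for }z\in X\cap\B(a,\tau_i).
\]
Otherwise, the Arzel\`a-Ascoli theorem, applied to the polygons associated with
almost minimising chains, would produce a path in $X$ from $x_i$ to $a$ of length
at most $6r$. Passing to a subsequence, we assume $x_j\in\B(a,\tau_i)$ for $j>i$.

Fix $k\ge2$ and let $\tau=\inf\{\tau_1,\dots,\tau_k\}$. For $i\le k$, define
\[
 \rho_i=\inf\{\sigma_\tau(x_i,\cdot),4r\}\quad\text{on }X .
\]
We have $|\rho_i(x)-\rho_i(z)|\le|x-z|$ if $|x-z|\le\tau$. Hence, $\rho_i$ extends
to a nonnegative Lipschitzian function on $U$ with $|\nabla^V\rho_i|\le1$. The
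sets $A_i=X\cap\{\rho_i\le3r\}$ are disjoint compact subsets of $\B(a,4r)$.

On $X$, the function $\rho_i$ attains the values $0$ and $4r$. It also attains
every $y$ in between. Indeed, otherwise $X\cap\{\rho_i<y\}$ would be a nonempty,
compact, relatively open, proper subset of $X$. A member of $\mathscr D$ equal to
$1$ near this set and to $0$ near the rest of $X$ would have all of $(0,1)$ as cut
values.

By \ref{thm:critical} and \ref{thm:subcritical}, all residual sets are $\Hd^1$
null. Thus, \ref{thm:general}\,(2) shows that almost no $y\in(0,2r)$ is a cut
value of $\rho_i$. Both $\{\rho_i>y\}$ and its complement have positive weight, so
$V\bd\{\rho_i>y\}\ne0$ for almost all such $y$. Now \ref{lem:growth} applies to
each $\rho_i$, and summation gives
\[
 k\inf\{(cr)^m,\eps(r/5)^s\}\le(\|V\|+\nu)\,\B(a,4r)<\infty .
\]
As $k$ is arbitrary, this is a contradiction.
\end{proof}

\section{Examples}

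The three examples of the introduction are constructed in \ref{ex:spheres},
\ref{ex:comb}, and \ref{ex:spiral}. We take $m\ge2$ and $U=\R^{m+1}$, and identify
$\R$ and $\R^2$ with the first coordinate axis and coordinate plane.

\begin{mini}\label{ex:prep}
Let $K\subset[0,1]$ be the Cantor set obtained by removing, at stage $k\ge1$, a
central open interval of length $4^{-k^2}$ from each of the $2^{k-1}$ remaining
intervals. Then, $\Lb(K)>0$, and the lengths $\ell_j$ of its gaps satisfy
$\sum_j\ell_j^t<\infty$ for all $t>0$.

Suppose a bounded countable family of distinct $m$ spheres has diameters $d_j$
with $\sum_jd_j^{m-p}<\infty$, where $1\le p<m$. Then, the sum $V$ of the
associated varifolds satisfies the regularity hypotheses with exponent $p$ and
$B=\varnothing$. Its first variation is absolutely continuous and distinct spheres
meet in null sets. Hence, the spheres form a decomposition of $V$.
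\end{mini}

\begin{example}\label{ex:spheres}
Given a Cantor set $C$ with $\{0,1\}\subset C\subset[0,1]$, let $V$ be the sum of
the spheres that have the closures of the gaps of $C$ as diameters. Its support is
the union of these spheres and $C$. It is connected, and $N\subset C$.

If $C=K$, then the regularity hypotheses hold for all $p<m$. Every
$y\in K\cap(0,1)$ is a cut value of $x\mapsto x_1$, so $V$ is not indecomposable
of type $\mathscr E$.

If $m-1\le p<m$ and $0\le\alpha<d<m-p$, let $C$ be the self-similar Cantor set
with ratio $2^{-1/d}$. Then, $\sum_jd_j^{m-p}<\infty$ and $\Hd^1(C)=0$. By
Theorem~\ref{T2}, $V$ is indecomposable of type $\Lambda$. The Cantor function
$\phi$ of $C$ is $d$ H\"older continuous, and $f(x)=\phi(x_1)$ is constant on each
sphere. Hence, the restriction of $f$ to $\spt\|V\|$ belongs to $\Gamma_\alpha$ by
\ref{pre:coarea}, and $(0,1)\subset C(f)$.
\end{example}

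\begin{example}\label{ex:comb}
Suppose $m\ge3$, $k\ge0$, $u(t)=t^k|t|$, and $f(x)=x_2-u(x_1)$, so that $f$ is
locally Lipschitzian and of class $k$. There is a sum $V$ of spheres which
satisfies the regularity hypotheses for all $p<m-1$, such that $\Lb(C(f))>0$,
whereas $\Lb(C(g))=0$ for every $g$ of class $k+1$. Its support is not locally
connected.
\end{example}

\begin{proof}
Let $L(y)=\{(t,u(t)+y):|t|\le1\}$. For each gap $I$ of $K$, with midpoint $y_I$,
inscribe in $L(y_I)$ a polygon which lies in the open set $f^{-1}[I]$. We require
that $(0,y_I)$ be a vertex, and that each point of $L(y_I)$ be within distance
$\Lb(I)$ of a vertex. Also divide $\{0\}\times I$ into compact segments whose
endpoints include $(0,y_I)$ and accumulate only at the two ends.

Enumerate all these edges and segments, for all gaps; their lengths are at most
$3$. Divide the $j$-th one into equal parts of length at most
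$\tau_j\le2^{-j-1}$. Here, $\tau_j$ is chosen so small that the spheres having
these parts as diameters lie in the respective set $f^{-1}[I]$. For $t>1$, the
$t$-th powers of all diameters sum to at most $3\sum_j\tau_j^{t-1}<\infty$. Let
$V$ be the sum of these spheres, so that \ref{ex:prep} applies for $p<m-1$. The
union $M_I$ of the spheres belonging to $I=(a,b)$ is connected, and its closure
contains $(0,a)$ and $(0,b)$. No sphere meets $f^{-1}[K]$, whence
$K\cap(0,1)\subset C(f)$.

Let $g$ be of class $k+1$. We consider three null sets of real numbers:
\begin{itemize}
\item the cut values of $g$ attained on some sphere (see \ref{lem:component});
\item the values $g(0,y)$ at endpoints $y$ of gaps;
\item the critical values of $y\mapsto g(0,y)$.
\end{itemize}
Suppose $z\in C(g)$ belongs to none of them. Then, $g-z$ has a constant nonzero
sign on each $M_I$, and both signs occur. The closures of the unions of the gaps
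of either sign cover $[0,1]$, so they have a common point $y$. Necessarily,
$y\in K$ and $g(0,y)=z$. Thus, $y$ is not an endpoint of a gap, and it is a limit
of shrinking gaps of each sign. It follows that $g=z$ on $L(y)$. Since
$\mathrm D_2g(0,y)\ne0$, the implicit function theorem shows that $u$ is of class
$k+1$ near $0$, which is false. Hence, $\Lb(C(g))=0$.

Finally, $\spt\|V\|$ contains $L(y)$ for $y\in K$. For each gap $I$, only finitely
many spheres of $M_I$ meet $\{x_1>1/2\}$. Thus, $f[\spt\|V\|\cap\{x_1>1/2\}]$
omits a point of each gap, and distinct arcs $L(y)\cap\{x_1>1/2\}$ lie in distinct
connected components of $\spt\|V\|\cap\{x_1>1/2\}$. As $K$ is perfect, local
connectedness fails.
\end{proof}

\begin{example}\label{ex:spiral}
There are a Lipschitzian graph $B\subset\R^{m+1}$ over an $m-1$ dimensional plane
and an integral varifold $V$ with $\|\delta V\|\le2\Hd^{m-1}\res B$, such that
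$\spt\|V\|$ is connected and $V$ is not indecomposable of type $\mathscr E$. In
particular, by \cite[10.16]{II}, not every decomposition of $V$ is locally finite.
\end{example}

\begin{proof}
Taking products with $\R^{m-2}$, we may assume $m=2$. We first construct a compact
film bounded by a spiral arc.

Let $r:[0,1]\to\R$ be smooth and positive on $(0,1)$, with $r(z)=z$ near $0$ and
$r(z)=1-z$ near $1$. Define $\tau\in\R$ by
$\mathrm d\tau/\mathrm dz=(1+r'^2)^{1/2}/r$. Then,
$X(\tau,\phi)=(z,re^{i\phi})$ parametrises a spindle with two conical tips
conformally, with factor $r$. Let $\mathbf n$ be its unit normal. For $u$ and
$\mathrm Du$ small, the immersion $X_u=X+ru\,\mathbf n$ has zero mean curvature if
and only if
\[
 a^{ij}(\tau,u,\mathrm Du)\,\mathrm D_{ij}u=b(\tau,u,\mathrm Du),
 \qquad\text{where }a^{ij}(\tau,0,0)=\delta^{ij}.
\]
The coefficients are smooth. They do not depend on $\phi$, by rotational symmetry.
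They do not depend on $\tau$ for large $|\tau|$, by homothetic symmetry at the
tips. Hence, they are bounded together with all their derivatives.

For $0<\eps\le1$, let $\Omega=\{(\tau,\phi):0<\tau-\eps\phi<2\pi\eps\}$. Both edges
of this strip are mapped by $X$ onto the spiral
$S=\{X(\eps\phi,\phi):\phi\in\R\}$. Along $S$, we have
\[
 \mathrm dz/\mathrm d\phi=\eps r(1+r'^2)^{-1/2},\qquad
 |\mathrm d(re^{i\phi})/\mathrm d\phi|\le2r .
\]
Thus, $S$ is the graph of a Lipschitzian map $(0,1)\to\R^2$ tending to $0$ at both
ends.

We seek $u$ vanishing on $\partial\Omega$ in the form $u(\xi)=\eps^2v(\xi/\eps)$.
The strip $\Omega/\eps$ has width between $\pi$ and $2\pi$. On it, the equation
reads $\Delta v=\Phi_\eps(v)$, where
\[
 \Phi_\eps(v)=b+(\delta^{ij}-a^{ij})\mathrm D_{ij}v
\]
and the coefficients are evaluated at $(\eps\xi_1,\eps^2v,\eps\mathrm Dv)$. By the
maximum principle and Schauder theory \cite[Chapter 6]{GT01}, $\Delta$ is an
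isomorphism from the space of $C^{2,1/2}$ functions with zero boundary values onto
$C^{0,1/2}$, and its inverse is bounded independently of $\eps$. Between these
spaces, $\Phi_\eps(0)$ is bounded independently of $\eps$, and $\Phi_\eps$ has
Lipschitz constant $O(\eps)$ on each fixed ball. For small $\eps$, the contraction
principle therefore yields a solution with $|u|=O(\eps^2)$ and
$|\mathrm Du|=O(\eps)$. We fix such an $\eps$.

We have $|\mathrm DX_u|=O(r)$, and $r$ decays exponentially as $|\tau|\to\infty$.
Hence, $X_u|\Omega$ has finite area and defines an integral varifold $W$. Apply
the divergence theorem on $\Omega\cap\{|\tau|<T\}$ and let $T\to\infty$. The
lengths of the two cross-sections tend to $0$, so
\[
 \|\delta W\|\le2\Hd^1\res S .
\]
The support of $W$ is compact and connected, and it contains both tips. As
$r=O(\inf\{z,1-z\})$, it otherwise lies in $\{0<x_1<1\}$, provided $\eps$ was
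chosen small enough.

Now place a homothetic copy of $W$ over each gap of $K$, with its tips at the
endpoints of the gap, and let $V$ be their sum. The corresponding copies of $S$,
together with the part of the first axis outside the gaps, form a Lipschitzian
graph $B$, and $\|\delta V\|\le2\Hd^1\res B$. The support of $V$ consists of $K$
and the supports of the copies, and it is connected. Every $y\in K\cap(0,1)$ is a
cut value of $x\mapsto x_1$.
\end{proof}

\end{document}
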